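# A short proof of the Minian–Piterman theorem on the fundamental group of the Quillen complex

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a prime $p$. For a finite group $G$ of order divisible by $p$, let $\mathcal A(G)$ be the poset of nontrivial elementary abelian $p$-subgroups of $G$, identified with its order complex. By Sylow's theorem its connected components are conjugate. We write $\Pi(G)$ for the fundamental group of any one of them. Put
$$\Omega_1(G)=\langle x\in G: x^p=1\rangle,\qquad S_G=\Omega_1(G)/O_{p'}(\Omega_1(G)).$$

**Aschbacher's conjecture** [As]. *Let $G=AF^*(G)$, where $A$ is an elementary abelian $p$-group of rank at least $3$ and $F^*(G)$ is the direct product of the $A$-conjugates of a simple component $L$ of order prime to $p$. Then $\mathcal A(G)$ is simply connected.*

The following is the main theorem of Minian and Piterman [MP].

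**Theorem A.** *Assume Aschbacher's conjecture. Then $\Pi(G)\cong\Pi(S_G)*F$ with $F$ free. Moreover, $\Pi(S_G)$ is free, and hence so is $\Pi(G)$, except possibly when $S_G$ is almost simple.*

### Previous work

The only proof of Theorem A known to me is the one in [MP]. Its first half uses the wedge lemma of Pulkus and Welker [PW] and Theorem 2 of [As]. Its second half rests on Aschbacher's classification-dependent case analyses [As, (10.3), (10.5)], and in one case on the proof of (10.3). It also uses the list of groups with a strongly $p$-embedded subgroup and the Sylow structure of the rank one groups of Lie type.

Aschbacher proved his conjecture when $L$ is alternating, a Mathieu group, of Lie rank at least $2$, or $L_2(q)$ with $q$ even. Aschbacher and Segev treated the Lyons group, and Segev treated many groups of Lie rank one (see [MP, §4]). I know of no earlier proof of the full conjecture.

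### What is new

Sections 2–4 give a short proof of Theorem A.

- Both halves follow from one form of van Kampen's theorem (Lemma 1).
- The wedge lemma, Theorem 2, (10.3) and (10.5) of [As], and the Sylow structure of rank one groups are not used.
- The hardest case, that of two simple factors, is handled by embedding a subgroup with index $p$ in a direct product (Lemma 6).
- The classification of finite simple groups enters only once, through fact (F4) below, and is not needed when $p=2$.

Section 5 is not needed for Theorem A. It shows that the hypothesis of that theorem can be dropped.

**Theorem B.** *If an elementary abelian $p$-group $A$ of rank at least $3$ acts on a finite $p'$-group $N$, then $\mathcal A(N\rtimes A)$ is simply connected. Hence Aschbacher's conjecture is true, and Theorem A holds unconditionally.*

The division of Theorem A into two halves, and the induction in Corollary 4, follow [MP] and [As]. Proposition 3 is a $\pi_1$-version of the formula in [PW], proved one fibre at a time in the manner of Barmak [Ba]. The filtration in Lemma 5 is well known; see [SW], [MP] and [Pi, §2], and compare [As, (6.9)]. All of these steps are proved in full below.

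## 2. Tools

Connected spaces are nonempty. We write $\star$ for the join, and $AN$ for $N\rtimes A$. Beyond textbook material, the proof of Theorem A uses four standard facts.

**(F1)** [Qu, 1.3, 2.4, 2.6]. Pointwise comparable poset maps are homotopic. If $O_p(G)\ne1$, then $\mathcal A(G)$ is contractible. Also $\mathcal A(G_1\times G_2)\simeq\mathcal A(G_1)\star\mathcal A(G_2)$.

**(F2)** The join of two nonempty complexes is connected and has free fundamental group. It is simply connected if one of the two is connected. (Indeed, it is homotopy equivalent to the suspension of their smash product.)

**(F3)** [KS, 8.3.4]. If a noncyclic elementary abelian $p$-group $A$ acts on a $p'$-group $N$, then $N$ is generated by the subgroups $C_N(B)$ with $|A:B|=p$. In particular, it is generated by the $C_N(a)$ with $1\neq a\in A$.

**(F4)** Suppose that $X=\Omega_1(X)$, $O_{p'}(X)=1$, $X$ contains $C_p\times C_p$, and $\mathcal A(X)$ is disconnected. Then either $X$ is simple, or $(X,p)$ is $(\operatorname{Aut}L_2(8),3)$ or $(\operatorname{Aut}Sz(32),5)$. This is read off from the list of groups with a strongly $p$-embedded subgroup ([As, (6.1)]; see also [GLS, §7.6]). In these two groups, an element of order $p$ outside the socle has centralizer $S_3$, respectively $5{:}4$, in the socle [At].

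We also use the following repeatedly. If a $p$-group $E$ acts on a group $M$ of order divisible by $p$, then $p$ divides $|C_M(E)|$, because $|C_M(E)|\equiv|M|\pmod p$.

**Lemma 1.** *Let a complex $K$ be the union of subcomplexes $W$ and $\Lambda$, with $\Lambda$ connected and $\Lambda'=W\cap\Lambda$ nonempty. If every loop in $\Lambda'$ is null-homotopic in $\Lambda$, then, for a base point in $\Lambda'$,*
$$\pi_1(K)\cong\pi_1(\Lambda)*\pi_1(W/\Lambda').$$

*Proof.* Pass to $2$-skeleta, and delete from $W$ the open $2$-cells that lie in $\Lambda$. This changes none of the three groups. Now $\Lambda'$ is a graph, so its inclusion in $\Lambda$ is null-homotopic. Homotopic attaching maps give homotopy equivalent spaces [Ha, Prop. 0.18], so $K\simeq\Lambda\vee(W/\Lambda')$. ∎

## 3. Factoring out a normal $p'$-subgroup

**Lemma 2.** *If a noncyclic elementary abelian $p$-group $A$ acts on a $p'$-group $N$, then $\mathcal A(AN)$ is connected.*

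*Proof.* The component containing $\mathcal A(A)$ is stabilized by each $C_N(a)$ with $a\ne1$, hence by $N$, by (F3). Every vertex is $N$-conjugate to a subgroup of $A$, by Sylow's theorem. ∎

Call a $p'$-group $N$ *good* if $\Pi(AN)=1$ for every action on $N$ of an elementary abelian $p$-group $A$ of rank at least $3$.

**Proposition 3.** *Let $N$ be a good normal $p'$-subgroup of $G$. Then $\Pi(G)\cong\Pi(G/N)*F$ with $F$ free. If $G/N=AK$, with $K$ a normal $p'$-subgroup and $A$ an elementary abelian $p$-group of rank at least $3$, then $\Pi(G)\cong\Pi(G/N)$.*

*Proof.* Let $f$ be the natural map from $X=\mathcal A(G)$ to $Y=\mathcal A(G/N)$. It preserves rank, and it is onto by Sylow's theorem. If some element of rank $1$ is maximal in $Y$, then one component of $Y$ is a point. In that case $Y$ and $X$ are discrete and there is nothing to prove, so assume otherwise.

We collapse the fibres of $f$ one at a time, from the top down. For an upward closed subset $U\subseteq Y$, let
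$$X_U=f^{-1}(Y\setminus U)\sqcup U.$$
Keep the given order on each part, and for $x$ in the first part and $u\in U$ put $x<u$ when $f(x)<u$. Then $X_\emptyset=X$ and $X_Y=Y$.

Let $y$ be maximal in $Y\setminus U$, and choose $B$ with $f(B)=y$. Consider the following subposets of $X_U$:
$$W=X_U\setminus f^{-1}(y),\qquad \Lambda=f^{-1}(Y_{\le y})\star Y_{>y}=\mathcal A(BN)\star Y_{>y},$$
$$\Lambda'=W\cap\Lambda=f^{-1}(Y_{<y})\star Y_{>y}.$$
Every chain that meets $f^{-1}(y)$ lies in $\Lambda$, so $X_U=W\cup\Lambda$ as complexes. On the other hand, $X_{U\cup\{y\}}$ is $W$ with a cone attached along $\Lambda'$, so it is homotopy equivalent to $W/\Lambda'$. There are three cases.

1. *$y$ has rank at least $3$, or has rank $2$ and is not maximal in $Y$.* Then $\Lambda$ is simply connected, by goodness of $N$, Lemma 2 and (F2).
2. *$y$ has rank $2$ and is maximal in $Y$.* Then $\Lambda$ is a connected graph and $\Lambda'$ is discrete.
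3. *$y$ has rank $1$.* Then $\Lambda$ is the join of a nonempty discrete set with $\Lambda'=Y_{>y}\neq\emptyset$. In particular it contains a cone on $\Lambda'$.

In each case Lemma 1 applies and $\pi_1(\Lambda)$ is free. So passing from $X_U$ to $X_{U\cup\{y\}}$ alters only one component, and removes the free factor $\pi_1(\Lambda)$ from its fundamental group. This proves the first assertion.

Now let $G/N=AK$. Every $y$ lies in a conjugate of $A$, so case 2 does not occur. In case 3 we may suppose that $y\le A$. Then $Y_{>y}\cong\mathcal A(AC_K(y)/y)$, which is connected by Lemma 2. So every $\Lambda$ is simply connected. ∎

**Corollary 4.** *Let $N$ be a $p'$-group of least order that is not good, and let $A$ of rank at least $3$ act on it with $\Pi(AN)\neq1$. Then $A$ acts faithfully, and $N=F^*(AN)$ is a direct product of nonabelian simple groups permuted transitively by $A$. Hence Aschbacher's conjecture implies that every $p'$-group is good.*

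*Proof.* By (F1), $O_p(AN)=1$, so $A$ acts faithfully and $N\neq1$. If $1<M<N$ with $M\trianglelefteq AN$, then $M$ and $N/M$ are good, and Proposition 3 gives $\Pi(AN)\cong\Pi(AN/M)=1$. So $N$ is a minimal normal subgroup of $AN$.

By (F3), $C_N(a)\ne1$ for some $a\ne1$. If $N$ were abelian, $C_N(a)$ would be normal in $AN$ and hence equal to $N$, contradicting faithfulness. So $N$ is a product as stated. Finally, $C_{AN}(N)$ meets $N$ trivially, so it is a normal $p$-subgroup and is trivial. Thus $N=F^*(AN)$. ∎

## 4. Several simple factors

**Lemma 5.** *Let $M\trianglelefteq H$ with $\mathcal A(M)$ connected. Call $E\in\mathcal A(H)$ outer if $E\cap M=1$, and put $\mathcal C_E=\mathcal A(C_M(E))$. Then $\mathcal A(H)$ is connected, and the following hold.*

*(a) If $\mathcal C_E$ is connected for every outer $E$ of order $p$, then $\Pi(M)\to\Pi(H)$ is onto.*

*(b) Suppose that $\mathcal C_E$ is connected for every noncyclic outer $E$, and that for every outer $E$ of order $p$ all loops in $\mathcal C_E$ are null-homotopic in $\mathcal A(M)$. Then $\Pi(H)\cong\Pi(M)*F$ with $F$ free.*

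*Proof.* The non-outer elements form a subposet that deformation retracts to $\mathcal A(M)$ via $D\mapsto D\cap M$. Add the outer elements one at a time, in order of increasing rank. Adding $E$ attaches a cone on the link
$$\mathcal A(H)_{<E}\star\mathcal U_E,\qquad\text{where }\ \mathcal U_E=\{D>E: D\cap M\ne1\}.$$
The maps $D\mapsto D\cap M$ and $C\mapsto CE$ are inverse homotopy equivalences between $\mathcal U_E$ and $\mathcal C_E$, and $\mathcal C_E\ne\emptyset$. So every link is nonempty, and the complex stays connected.

In (a), every link is connected, using (F2) when $E$ is noncyclic. By van Kampen's theorem each step is onto on $\pi_1$.

In (b), the link of a noncyclic $E$ is simply connected by (F2). If $|E|=p$, the link is $\mathcal U_E$, and the homotopy $D\ge D\cap M$ moves each of its loops into $\mathcal C_E$. In both cases all loops in the link are null-homotopic in the complex built so far. Apply Lemma 1 with $W$ the cone. Each step takes the free product with the fundamental group of the suspension of the link, which is free. ∎

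**Lemma 6.** *Let $K=(L_1\times L_2)\rtimes\langle t\rangle$, where $t$ has order $p$ and normalizes each $L_i$, and $p$ divides each $|L_i|$. Put $X_i=L_i\langle t\rangle$. If $\mathcal A(X_1)$ and $\mathcal A(X_2)$ are connected, then $\mathcal A(K)$ is simply connected.*

*Proof.* By Lemma 5 with $M=L_1\times L_2$, the poset $\mathcal A(K)$ is connected. The map $l_1l_2t^j\mapsto(l_1t^j,l_2t^j)$ identifies $K$ with a normal subgroup of index $p$ in $X=X_1\times X_2$. By (F1) and (F2), $\Pi(X)=1$.

It suffices to show that $\mathcal A(C_K(u))$ is simply connected for each $u=(u_1,u_2)\in X\setminus K$ of order $p$. For then Lemma 5(b) makes $\Pi(K)$ a free factor of $\Pi(X)$.

If $u_1\ne1\ne u_2$, then $K\cap(\langle u_1\rangle\times\langle u_2\rangle)$ is a nontrivial central $p$-subgroup of $C_K(u)$. So $\mathcal A(C_K(u))$ is contractible.

If, say, $u_2=1$, then $u_1\notin L_1$, and
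$$C_K(u)\cong C_X(u)/\langle u\rangle\cong C_{L_1}(u_1)\times X_2 .$$
So $\mathcal A(C_K(u))$ is homotopy equivalent to the join of a nonempty complex and a connected one, and is simply connected. ∎

**Proposition 7.** *Suppose that $G$ has a normal subgroup $N=L_1\times\dots\times L_r$, where $r\ge2$ and the $L_i$ are nonabelian simple groups of order divisible by $p$. Then $\Pi(G)$ is free.*

*Proof.* By (F1) and (F2), $\mathcal A(N)$ is connected, $\Pi(N)$ is free, and $\Pi(N)=1$ if $r\ge3$.

The group $G$ permutes the $L_i$. If a $p$-subgroup $E$ permutes them intransitively, then $N=N_1\times N_2$ with each $N_j$ nontrivial and $E$-invariant. Hence
$$\mathcal A(C_N(E))\simeq\mathcal A(C_{N_1}(E))\star\mathcal A(C_{N_2}(E))\quad\text{is connected.}\tag{1}$$

Put $H=G$ if $r\ne p$, and $H=\bigcap_iN_G(L_i)$ if $r=p$. Then $p^2\nmid|G:H|$, and every subgroup of order $p$ in $H$ is intransitive. By (1) and Lemma 5(a), the map $\iota\colon\Pi(N)\to\Pi(H)$ is onto.

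If $\iota$ is trivial, then $\mathcal A(H)$ is simply connected. The pair $H\trianglelefteq G$ has no noncyclic outer subgroups, so $\Pi(G)$ is free by Lemma 5(b).

Suppose then that $\iota$ is nontrivial, so that $r=2$. Let $t$ be any element of order $p$ in $H\setminus N$. It normalizes $L_1$ and $L_2$. Since $\iota$ factors through $\Pi(N\langle t\rangle)$, Lemma 6 shows that $\mathcal A(L_i\langle t\rangle)$ is disconnected for some $i$. The group $L_i\langle t\rangle$ satisfies the hypotheses of (F4) and is not simple. Therefore
$$p\text{ is odd}\qquad\text{and}\qquad 1\ne O_p(C_{L_i}(t))\le O_p(C_N(t)).\tag{2}$$

We now check the hypotheses of Lemma 5(b) for $N\trianglelefteq G$. This gives $\Pi(G)\cong\Pi(N)*F$, which is free.

*Suppose that $p$ is odd.* Then $H=G$, and every $p$-subgroup normalizes $L_1$ and $L_2$. For outer $E$, the poset $\mathcal C_E$ is connected by (1), and if $|E|=p$ it is contractible by (2).

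*Suppose that $p=2$.* By (2) there are no involutions in $H\setminus N$. So an outer $E$ meets $H$ trivially, has order $2$, and interchanges $L_1$ and $L_2$. Each $D\in\mathcal C_E$ therefore has nontrivial projections $D_1\le L_1$ and $D_2\le L_2$. Fix $Z\in\mathcal A(L_2)$. The inequalities
$$D\le D_1D_2\ge D_1\le D_1Z\ge Z$$
show that the inclusion $\mathcal C_E\to\mathcal A(N)$ is null-homotopic. ∎

**Proof of Theorem A.** Since $\mathcal A(G)=\mathcal A(\Omega_1(G))$, Corollary 4 and Proposition 3 give $\Pi(G)\cong\Pi(S_G)*F$.

If $O_p(S_G)\ne1$, then $\Pi(S_G)=1$. Otherwise $O_p(S_G)=O_{p'}(S_G)=1$. The socle of $S_G$ is then a direct product of $r\geq1$ nonabelian simple groups of order divisible by $p$, and it has trivial centralizer. If $r=1$, then $S_G$ is almost simple. If $r\ge2$, then $\Pi(S_G)$ is free by Proposition 7. ∎

*Remark.* For $p=2$, the appeal to (F4) can be replaced by an elementary argument. An involution in $L_i$ and one in $L_i\langle t\rangle\setminus L_i$ are not conjugate in $L_i\langle t\rangle$. So the dihedral group they generate has a central involution, and it follows that $\mathcal A(L_i\langle t\rangle)$ is connected.

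## 5. Complement: proof of Theorem B

We need three more standard facts.

**(F5)** (Tits's lemma; see [BH, II.12.20–21].) Let a group $K$ act on a connected simplicial complex, with a simply connected subcomplex as strict fundamental domain. Form the direct limit of the stabilizers of the simplices of that subcomplex. The complex is simply connected if and only if the natural map from this limit to $K$ is an isomorphism.

**(F6)** [KS, 8.2.3]. Let a $p$-group $A$ act on a $p'$-group $K$. For each prime $q$ there are $A$-invariant Sylow $q$-subgroups of $K$, and they are conjugate under $C_K(A)$.

**(F7)** [GLS, Theorem 7.1.2]. If a nontrivial $p$-group acts faithfully on a nonabelian simple $p'$-group $L$, then $L$ is of Lie type, and the $p$-group is cyclic and conjugate in $\operatorname{Aut}L$ to a group of field automorphisms. This fact depends on the classification.

### Reformulation

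Suppose that Theorem B is false, and take $N$ and $A$ as in Corollary 4.

For an $A$-invariant subgroup $K\le N$, define a group $\tilde K$ as follows. It has a generator $\tilde x$ for each $x\in K$ fixed by some nonidentity element of $A$. Its relations are $\tilde x\tilde y=\widetilde{xy}$ whenever $x$ and $y$ are fixed by the same nonidentity element. Thus $\tilde K$ is the direct limit of the groups $C_K(B)$ for $B\in\mathcal A(A)$.

The contractible complex $\mathcal A(A)$ is a strict fundamental domain for the action of $K$ on $\mathcal A(AK)$, and the stabilizer of $B$ is $C_K(B)$. By Lemma 2 and (F5), $\Pi(AK)=1$ if and only if $\tilde K\to K$ is an isomorphism.

The map $\varphi\colon\tilde N\to N$ is onto by (F3). We obtain a contradiction by showing that it is injective. By minimality of $N$, every proper $A$-invariant subgroup $K$ satisfies $\tilde K\cong K$. So $K$ has a *lift*: a homomorphism $s\colon K\to\tilde N$ with $\varphi s=\mathrm{id}$, and with $s(x)=\tilde x$ whenever $\tilde x$ is defined.

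### Generating subgroups

Write $N=L_1\times\dots\times L_n$ with the $L_i$ simple, and put $L=L_1$ and $A_0=N_A(L)$. Since $A$ is abelian, faithful on $N$ and transitive on the $L_i$, the group $A_0$ is the stabilizer of every $L_i$ and is faithful on $L$. By (F7), $|A_0|\le p$.

There is a proper $A_0$-invariant subgroup $U<L$ with $L=\langle U,C_L(A_0)\rangle$. If $A_0=1$, take $U=1$. Otherwise, by (F7), $A_0$ normalizes two opposite maximal unipotent subgroups $U$ and $U^-$. These are Sylow subgroups that together generate $L$, and by (F6) they are conjugate under $C_L(A_0)$.

Let $\mathcal R$ consist of $U$ and the cyclic subgroups of $C_L(A_0)$. Its members are proper, are $A_0$-invariant, and generate $L$. For $R\in\mathcal R$, put $R_i=R^a$, where $a\in A$ satisfies $L^a=L_i$. Then $R_1\times\dots\times R_n$ is a proper $A$-invariant subgroup of $N$. Let $s_R$ be its lift, and put
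$$D_i=\langle s_R(R_i):R\in\mathcal R\rangle\le\tilde N.$$

### Step 1: $[D_i,D_j]=1$ for $i\ne j$

We must show that $s_R(R_i)$ commutes with $s_Z(Z_j)$ for all $R,Z\in\mathcal R$. This is clear if $R=Z$. Otherwise, by symmetry, we may assume that $Z$ is a cyclic subgroup of $C_L(A_0)$.

Put $V=\prod_kZ_k$ and $V'=\prod_{k\ne i}Z_k$. The group $V$ is abelian and centralized by $A_0$, and $A/A_0$ permutes its factors regularly. Hence $V=C_V(A)\times V'$. The projection onto $V'$ multiplies each element by an $A$-fixed element, so it maps each $C_V(B)$ into itself. By (F3), $V'$ is therefore generated by elements $z\in V'$, each fixed by some subgroup $B$ of index $p$ in $A$.

Fix such $z$ and $B$. The element $z$ centralizes $R_i$ and is fixed by $B$, so it centralizes $M=\langle R_i^{\,b}:b\in B\rangle$. Since $A$ has rank at least $3$, the group $B$ is noncyclic. So $M$ is generated by the subgroups $C_M(b)$ with $1\ne b\in B$.

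If $x\in C_M(b)$, then $x$ and $z$ are commuting elements of $C_N(b)$. Hence $\tilde x=s_R(x)$ commutes with $\tilde z=s_Z(z)$. Thus $s_Z(z)$ centralizes $s_R(M)\ge s_R(R_i)$. These elements $z$ generate $V'\ge Z_j$, which proves Step 1.

### Step 2: $\tilde N$ is perfect and is generated by the $D_i$

Choose $E\le A$ of rank $2$ with $E\cap A_0=1$. Each $e\in E\setminus\{1\}$ permutes the $L_i$ freely. So $C_N(e)$ is generated by the images of the diagonal homomorphisms
$$L_i\to C_N(e),\qquad x\mapsto x\,x^e\cdots x^{e^{p-1}}.$$
Let $\delta_{e,i}\colon L_i\to\tilde N$ be the composite of this map with $y\mapsto\tilde y$.

By (F3), each $C_N(a)$ is generated by its intersections with these $C_N(e)$. Hence the images of the $\delta_{e,i}$ generate $\tilde N$. Since the $L_i$ are perfect, so is $\tilde N$. Moreover,
$$\delta_{e,i}(x)=s_R(x)\,s_R(x^e)\cdots s_R(x^{e^{p-1}})\qquad(R\in\mathcal R,\ x\in R_i).\tag{3}$$
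The subgroups $R_i$ with $R\in\mathcal R$ generate $L_i$, so $D_1,\dots,D_n$ generate $\tilde N$.

### Step 3: $\ker\varphi$ is central

By Steps 1 and 2, $D_i\trianglelefteq\tilde N$. Let $c_i\colon\tilde N\to\operatorname{Aut}D_i$ be the conjugation action, and let $\varphi_i\colon\tilde N\to L_i$ be the $i$-th coordinate of $\varphi$. Fix $e\in E\setminus\{1\}$. We claim that
$$c_i=c_i\circ\delta_{e,i}\circ\varphi_i .$$
Both sides are homomorphisms, so it suffices to evaluate them on a generator $s_R(x)$ with $x\in R_j$. If $j\ne i$, both values are trivial. If $j=i$, they agree by (3), because every factor there except the first centralizes $D_i$.

It follows that $\ker\varphi$ centralizes every $D_i$, and so it is central in $\tilde N$.

### Step 4: $\ker\varphi=1$

For each prime $q$, (F6) gives an $A$-invariant Sylow $q$-subgroup of $N$. It is proper, so it has a lift. Thus the class of the central extension $\tilde N\to N$ in $H^2(N,\ker\varphi)$ restricts to zero on a Sylow $q$-subgroup for every $q$. By the transfer, this class is zero [Br, III.10]. Hence $\tilde N\cong\ker\varphi\times N$. Since $\tilde N$ is perfect and $\ker\varphi$ is abelian, $\ker\varphi=1$.

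This contradiction proves Theorem B. ∎
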